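\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Semi-invertible extensions]{A direct proof of the Manuilov--Thomsen theorem on semi-invertible extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manuilov and Thomsen identified the group $\Ext^{-1/2}(A,B)$ of semi-invertible
extensions with the homotopy classes of those asymptotic homomorphisms
$C(\mathbb T)\otimes A\to M(B)$ which are $B$-valued on the suspension $SA$.
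We give a short proof, based on the observation that on both sides a class is
determined by a restriction to $SA$. The proof uses neither $KK$-theory,
Kasparov's technical theorem, Higson's homotopy invariance theorem nor Bott
periodicity. Homotopy invariance of $\Ext^{-1/2}$ is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the relation between extensions of $C^*$-algebras and
asymptotic homomorphisms. The construction of Connes and Higson, \cite{CH}, turns
an extension of $A$ by $B$ into an asymptotic homomorphism from the suspension
$SA$ to $B$, and one wants to know how much of the extension survives. We begin by
recalling the answers given by Manuilov and Thomsen.

In \cite{MT1} they showed that extensions modulo asymptotically split extensions
form an $E$-theory group when the quotient algebra is a suspension. In \cite{MT3}
they turned to an arbitrary separable $A$ and to the group $\Ext^{-1/2}(A,B)$ of
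semi-invertible extensions. The asymptotic homomorphism of such an extension can
be continued from $SA$ to $TA=C(\mathbb T)\otimes A$, if values in $M(B)$ are
allowed. Their main result, Theorem 6.1 of \cite{MT3}, is that the resulting map
$$
CH:\Ext^{-1/2}(A,B)\to[[TA,SA;B]]
$$
is an isomorphism.

The proof in \cite{MT3} has three stages. First $\Ext^{-1/2}$ is paired with
$KK$-theory and shown to be homotopy invariant, by means of Kasparov's technical
theorem, a theorem of Higson and several lemmas from \cite{MT2}. Next, asymptotic
homomorphisms into $M(B)$ are deformed to be constant modulo $B$. Finally an
inverse of $CH$ is built from extensions of $C(\mathbb T^2)\otimes A$ and a Bott
map, and both compositions are calculated.

We know of no other proof. Related descriptions of extensions are given in
\cite{MT4} and \cite{Mk}. The homotopy lifting theorems of \cite{CS} and \cite{S}
are also close to the subject, but they concern norm continuous homotopies in a
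quotient algebra. The homotopies which define $[[TA,SA;B]]$ are only strictly
continuous, and this is the source of the difficulty.

\smallskip
{\bf Question:} Can one see that $CH$ is an isomorphism without knowing
beforehand that $\Ext^{-1/2}$ is homotopy invariant?
\smallskip

We show that one can. We represent semi-invertible extensions by asymptotic
homomorphisms defined on $C[0,1]\otimes A$, so that $CH$ becomes restriction to
$TA$. One $2\times2$ matrix formula shows that the class of the extension and the
class in $[[TA,SA;B]]$ both depend only on the further restriction to $SA$. On
$SA$ all homotopies are norm continuous, and injectivity follows from an Eilenberg
swindle. Surjectivity follows by tensoring with a fixed loop of operators. Beyond
basic facts about Hilbert modules and asymptotic homomorphisms, the only result we
quote is the existence of quasi-central approximate units.

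Several of the devices are borrowed. The sums in Lemma \ref{fold} are the foldings
of \cite{MT1}, \cite{MT2}, which go back to Voiculescu, \cite{V}; that lemma does
the work of the second stage above. Lemma \ref{glue} is a cut-and-paste argument
in the spirit of the relative index theorem, \cite{GL}, and for $A=\mathbb C$ its
matrix is of the kind used in \cite{M}. The loop in Lemma \ref{unroll} is the
familiar loop of spectral flow one, cf. \cite{AS}. Fine sampling of a homotopy, as
in Lemma \ref{swindle}, is known from \cite{V} and from the swindles for
localization algebras, \cite{Y}, and the use of $L^2$ of the parameter interval
comes from Kasparov's proof of homotopy invariance, \cite{K}.

\section{Semi-invertible extensions and the asymptotic algebra}

Throughout, $A$ is a separable $C^*$-algebra and $B$ is a $\sigma$-unital stable
$C^*$-algebra. For each non-zero separable Hilbert space $\mathcal H$ we fix an
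isomorphism of Hilbert modules $\mathcal H\otimes B\cong B$. Adjointable operators
between such modules thereby become elements of $M(B)$, and compact operators
become elements of $B$. On bounded sets the $*$-strong topology corresponds to the
strict topology. The case $\mathcal H=\mathbb C^2$ identifies $M_2(M(B))$ with
$M(B)$ and defines direct sums.

An \emph{extension} is a $*$-homomorphism $\varphi:A\to Q(B)=M(B)/B$. It is
\emph{asymptotically split} if some asymptotic homomorphism
$(\pi_t)_{t\geq1}:A\to M(B)$ lifts $\varphi$ for every $t$. It is
\emph{semi-invertible} if $\varphi\oplus\psi$ is asymptotically split for some
extension $\psi$. Identify two semi-invertible extensions if, after asymptotically
split extensions have been added to them, they are conjugate by a unitary from
$M(B)$. The classes form the abelian group $\Ext^{-1/2}(A,B)$.

For a $C^*$-algebra $Z$, let $\as(Z)=C_b([1,\infty),Z)/C_0([1,\infty),Z)$.
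Asymptotic homomorphisms into $Z$, up to asymptotic equality, are the same as
$*$-homomorphisms into $\as(Z)$, cf. Section 25.1 of \cite{B}. Put
$$
\cM=\as(M(B)),\qquad \cB=\as(B),\qquad \cN=M(B)+\cB\subseteq\cM,
$$
where $M(B)$ is embedded as constant functions. Since $\cB$ is an ideal in $\cM$
and $M(B)\cap\cB=B$, the set $\cN$ is a $C^*$-algebra, and there is a quotient map
$q:\cN\to Q(B)$ with kernel $\cB$. The elements of $\cN$ are those which can be
represented by functions that are constant modulo $B$. Hence \emph{an extension is
asymptotically split if and only if it lifts to a $*$-homomorphism $A\to\cN$.}

We use quasi-central approximate units, \cite{A}, in the following standard form.
Given finite sets $K_n\subseteq M(B)$, there is an approximate unit
$(u_n)_{n\geq1}$ in $B$ with $0\leq u_n\leq1$ and $u_{n+1}u_n=u_n$ such that
\begin{equation}\label{qc}
\|[u_n,z]\|\leq\tfrac1n\quad(z\in K_n),\qquad
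\|(1-u_n)b\|\leq\tfrac1n\quad(b\in K_n\cap B).
\end{equation}

\begin{lem}\label{fold}
Let $\cE\subseteq\cM$ be a separable $C^*$-subalgebra.
\begin{enumerate}
\item[a)] There is a positive contraction $u\in\cB$, represented by a continuous
approximate unit, which commutes with $\cE$ and acts as a unit on $\cE\cap\cB$.
\item[b)] There is a $*$-homomorphism $F:\cE\to\cN$ which is the identity on
$\cE\cap\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a separable $C^*$-algebra $X\subseteq C_b([1,\infty),M(B))$ with image
$\cE$, so large that $X_0=X\cap C_b([1,\infty),B)$ has image $\cE\cap\cB$. Let
$G_1\subseteq G_2\subseteq\cdots$ be finite subsets of $X$ whose union is dense in
$X$ and contains a dense subset of $X_0$. Divide each interval $[k,k+1]$ into
finitely many intervals on which the elements of $G_k$ vary by at most $1/k$. Let
$1=t_1<t_2<\cdots$ be the division points, and write $x_n=x(t_n)$. Apply
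\eqref{qc} with $K_n=\{x_n:x\in G_n\}$. By density,
\begin{equation}\label{lim}
\sup_{t\in[t_n,t_{n+1}]}\|x(t)-x_n\|\to0,\qquad [u_n,x_n]\to0,\qquad
(1-u_n)y_n\to0
\end{equation}
for all $x\in X$ and $y\in X_0$. Because of the first limit, the other two remain
true when $u_n$ is replaced by $u_{n+j}$ for a fixed $j\in\mathbb Z$. The
piecewise linear function with value $u_n$ at $t_n$ therefore proves a).

For b), put $\Delta_{m,m}=u_m^{1/2}$ and $\Delta_{m,n}=(u_n-u_{n-1})^{1/2}$ for
$n>m$. Then $\sum_{n\geq m}\Delta_{m,n}^2=1$ strictly, so the column
$W_m=(\Delta_{m,n})_{n\geq m}$ is an adjointable isometry $B\to\ell^2\otimes B$.
With $D_m(x)=\diag(x_n)_{n\geq m}$, set
$$
F_m(x)=W_m^*D_m(x)W_m=\sum_{n\geq m}\Delta_{m,n}x_n\Delta_{m,n}\in M(B).
$$
The map $F_m$ is linear and $*$-preserving, and
$\|F_m(x)\|\leq\sup_{n\geq m}\|x_n\|$. Approximating the square root by
polynomials, we get from \eqref{lim} that
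\begin{equation}\label{comm}
\lim_{m\to\infty}\ \sup\{\|[\Delta_{m,i},x_j]\|:i,j\geq m,\ |i-j|\leq1\}=0.
\end{equation}
We need three properties of $F_m$ as $m\to\infty$.

1) \emph{$F_m(xx')-F_m(x)F_m(x')\to0$ for $x,x'\in X$.} Since
$\Delta_{m,i}\Delta_{m,j}=0$ for $|i-j|\geq2$, the matrix $[W_mW_m^*,D_m(x)]$ is
tri-diagonal. Its entries
$\Delta_{m,i}\Delta_{m,j}x_j-x_i\Delta_{m,i}\Delta_{m,j}$ tend to $0$ uniformly, by
\eqref{lim} and \eqref{comm}. So its norm tends to $0$, which gives 1).

2) \emph{$F_{m+1}(x)-F_m(x)$ lies in $B$ and tends to $0$.} This difference equals
$$
u_{m+1}^{1/2}x_{m+1}u_{m+1}^{1/2}-u_m^{1/2}x_mu_m^{1/2}
-\Delta_{m,m+1}x_{m+1}\Delta_{m,m+1},
$$
which is asymptotically equal to $(u_{m+1}-u_m-\Delta_{m,m+1}^2)x_m=0$.

3) \emph{$F_m(y)-y_m\to0$ for $y\in X_0$.} The first term of the sum is
asymptotically equal to $y_m$. For $n>m$ we have
$\|\Delta_{m,n}y_n\|^2\leq\|y_n^*(1-u_{n-1})y_n\|$, so the other terms tend to $0$
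uniformly. Terms whose indices have the same parity are orthogonal. Hence the sum
of these other terms has norm at most twice the supremum of their norms.

Let $\tilde F(x)\in\cM$ be the class of the piecewise linear function with value
$F_m(x)$ at $t_m$. By 1) and 2), $\tilde F$ is a $*$-homomorphism $X\to\cN$. It
annihilates the functions which vanish at infinity, so it induces $F:\cE\to\cN$.
By 3) and \eqref{lim}, $F$ is the identity on $\cE\cap\cB$.
\end{proof}

\section{Extended asymptotic homomorphisms and their restrictions}

Write $IA=C([0,1],A)$, let $s$ be the coordinate function on $[0,1]$, and put
$$
TA=\{x\in IA:x(0)=x(1)\},\qquad SA=\{x\in IA:x(0)=x(1)=0\}.
$$
For $x\in TA$, let $c(x)\in TA$ be the constant function $x(0)$.

An asymptotic homomorphism $(\Phi_t):TA\to M(B)$ is \emph{extended} if
$\Phi_t(SA)\subseteq B$ for all $t$. A \emph{homotopy} is an extended asymptotic
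homomorphism $TA\to M(IB)$. Here $M(IB)$ is the algebra of bounded strictly
continuous functions $[0,1]\to M(B)$. The set of homotopy classes is
$[[TA,SA;B]]$, cf. \cite{Gu}, \cite{MT3}.

We call a $*$-homomorphism from $SA$, $TA$ or $IA$ to $\cM$ an \emph{extended
homomorphism} if it maps $SA$ into $\cB$. An extended homomorphism $\Phi:TA\to\cM$
is represented by an extended asymptotic homomorphism, obtained by choosing a
representative of each $\Phi(x)$. Two such choices are homotopic along the straight
line between them. So $\Phi$ has a class $[\Phi]\in[[TA,SA;B]]$, and every class
arises in this way. The following facts are standard.
\begin{enumerate}
\item[h1)] $[\Phi]$ is constant along point-norm continuous paths of extended
homomorphisms.
\item[h2)] $[U\Phi U^*]=[\Phi]$ for every isometry $U\in M(B)$. Hence direct sum
makes $[[TA,SA;B]]$ an abelian semi-group with neutral element $[0]$.
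\item[h3)] $[\Phi]=0$ if $\Phi(SA)=0$.
\end{enumerate}
For h1), use the canonical map $C[0,1]\otimes\cM\to\as(M(IB))$, which takes
$C[0,1]\otimes\cB$ into $\as(IB)$. For h2) and h3), let $V_\lambda$,
$0<\lambda\leq1$, be the isometry of $L^2[0,1]\otimes B$ which rescales $[0,1]$
onto $[0,\lambda]$. Then $\kappa(z)(\lambda)=V_\lambda zV_\lambda^*$,
$\kappa(z)(0)=0$, defines a $*$-homomorphism $\kappa:M(B)\to M(IB)$ with
$\kappa(z)(1)=z$. Composition with $\kappa$ proves h3). Conjugation by the isometry
$\kappa(U)+1-\kappa(1)$ proves h2).

By a \emph{strict path} we mean a bounded strictly continuous function
$v:[1,\infty)\to M(B)$. The product of a strict path and an element of
$C_b([1,\infty),B)$ is norm continuous. So the strict paths, modulo those which
tend to $0$ in norm, form a $C^*$-algebra which contains $\cM$ as a subalgebra and
$\cB$ as an ideal. We calculate in this algebra.

For extended homomorphisms $\Phi,\Phi'$, possibly with different domains, write
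$\Phi\approx\Phi'$ if there is a strict path $v$ such that
\begin{equation}\label{equiv}
v\Phi(x)v^*=\Phi'(x),\qquad v^*v\Phi(x)=\Phi(x)\qquad\text{for all }x\in SA.
\end{equation}
This is a variant of asymptotic Murray--von Neumann equivalence, \cite{G}, and
\emph{it involves only the restrictions to $SA$}. It follows from \eqref{equiv}
that
\begin{equation}\label{inter}
v\Phi(x)=\Phi'(x)v,\qquad \Phi(x)v^*=v^*\Phi'(x)\qquad(x\in SA).
\end{equation}
Taking adjoints, products and direct sums of paths, we see that $\approx$ is an
equivalence relation which respects direct sums.

Suppose that \eqref{equiv} holds and that $\Phi$ and $\Phi'$ have the same domain
$C$. On the $C^*$-algebra $\{(x_{ij})\in M_2(C):x_{12},x_{21}\in SA\}$ define
\begin{equation}\label{link}
\Lambda\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}
=\begin{pmatrix}\Phi(x_{11})&\Phi(x_{12})v^*\\ v\Phi(x_{21})&\Phi'(x_{22})
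\end{pmatrix}.
\end{equation}
The off-diagonal entries lie in $\cB$, so $\Lambda$ takes values in $M_2(\cM)$.
\emph{The map $\Lambda$ is a $*$-homomorphism.} Indeed, for $x,y\in SA$ and
$z\in C$, \eqref{equiv} and \eqref{inter} give
\begin{gather*}
\Phi(x)v^*\cdot v\Phi(y)=\Phi(xy),\qquad v\Phi(x)\cdot\Phi(y)v^*=\Phi'(xy),\\
\Phi(z)\cdot\Phi(x)v^*=\Phi(zx)v^*,\qquad
\Phi(x)v^*\cdot\Phi'(z)=v^*\Phi'(xz)=\Phi(xz)v^*,
\end{gather*}
and the remaining identities are adjoints of these. We shall use $\Lambda$ twice,
both times with the projection $r\in M_2(C[0,1])$ given by
$$
r(s)=\begin{pmatrix}1-s&\sqrt{s(1-s)}\\ \sqrt{s(1-s)}&s\end{pmatrix}.
$$

\begin{lem}\label{rot}
Let $\Phi,\Phi':TA\to\cM$ be extended homomorphisms. If $\Phi\approx\Phi'$, then
$[\Phi]=[\Phi']$.
\end{lem}

\begin{proof}
The extended homomorphisms
$$
x\mapsto\Lambda\bigl(r(\lambda)\otimes x+(1-r(\lambda))\otimes c(x)\bigr),
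\qquad\lambda\in[0,1],
$$
form a path from $\Phi\oplus(\Phi'\circ c)$ to $(\Phi\circ c)\oplus\Phi'$. Since
$c$ vanishes on $SA$, the lemma follows from h1)--h3).
\end{proof}

\section{The two maps}

A \emph{bridge} is an extended homomorphism $\Psi:IA\to\cN$. Since $q\circ\Psi$
factors through $IA/SA=A\oplus A$, the formulas
$$
\Psi_0(a)=q\bigl(\Psi((1-s)\otimes a)\bigr),\qquad
\Psi_1(a)=q\bigl(\Psi(s\otimes a)\bigr)
$$
define two extensions, the left and right \emph{ends} of $\Psi$.

\begin{lem}\label{glue}
The ends of a bridge are semi-invertible. If $\Psi,\Psi'$ are bridges and
$\Psi\approx\Psi'$, then $[\Psi_0]=[\Psi'_0]$ in $\Ext^{-1/2}(A,B)$.
\end{lem}

\begin{proof}
Form $\Lambda$ from $\Psi$ and $\Psi'$. Then $a\mapsto\Lambda(r\otimes a)$ is a
$*$-homomorphism $A\to M_2(\cN)$ which lifts $\Psi_0\oplus\Psi'_1$, so this
extension is asymptotically split. The case $\Psi=\Psi'$ gives the first
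assertion, and then $[\Psi_0]=-[\Psi'_1]=[\Psi'_0]$.
\end{proof}

\subsection{The Connes--Higson map}

Let $\varphi$ be a semi-invertible extension, and let
$\pi=(\pi_{ij}):A\to M_2(\cN)$ be a $*$-homomorphism which lifts
$\varphi\oplus\psi$ for some $\psi$. By Lemma \ref{fold}~a) there is a continuous
approximate unit whose class $u\in\cB$ commutes with $\pi_{11}(A)$ and acts as a
unit on $\pi_{12}(A)$ and $\pi_{21}(A)$. Then $\diag(u,1)$ commutes with $\pi(A)$,
so
\begin{equation}\label{CH}
\Psi(f\otimes a)=\begin{pmatrix}f(u)&0\\0&f(1)\end{pmatrix}\pi(a),
\qquad f\in C[0,1],\ a\in A,
\end{equation}
defines a bridge with $\Psi_0=\varphi\oplus0$. Its restriction to $TA$ is the
asymptotic homomorphism $CH(\varphi)$ of Section 5.1 in \cite{MT3}. The next lemma
shows that the choices do not matter, and that any other bridge can be used
instead.

\begin{lem}\label{well}
If $\Psi,\Psi'$ are bridges and $[\Psi_0]=[\Psi'_0]$, then
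$[\Psi|_{TA}]=[\Psi'|_{TA}]$.
\end{lem}

\begin{proof}
An asymptotically split extension with lift $\sigma:A\to\cN$ is the left end of
the bridge $\sigma\circ\ev_0$, which vanishes on $SA$. By Lemma \ref{rot}, neither
the addition of such a bridge nor conjugation by a unitary from $M(B)$ changes the
class of the restriction to $TA$. We may therefore assume that $\Psi_0=\Psi'_0$.

Take $u$ as in Lemma \ref{fold}~a), for the $C^*$-algebra generated by the images
of $\Psi$ and $\Psi'$. View $C[0,1]\otimes IA$ as the $A$-valued functions of
$(y,s)\in[0,1]^2$, and define a $*$-homomorphism
$$
\Theta:C[0,1]\otimes IA\to\cN,\qquad\Theta(f\otimes x)=f(u)\Psi(x).
$$
For $\lambda\in[0,1]$ and $x\in IA$, put
$$
k_\lambda(y,s)=s+\lambda(1-s)y,\qquad\Psi^\lambda(x)=\Theta(x\circ k_\lambda).
$$
Since $q(u)=0$ and $k_\lambda(0,s)=s$, we have $q\circ\Psi^\lambda=q\circ\Psi$.
Thus $\Psi^\lambda$ is a path of bridges which starts at $\Psi$.

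Since $u$ acts as a unit on $\Psi(SA)$, the map $\Theta$ annihilates
$C_0[0,1)\otimes SA$, i.e. the functions which vanish on the three sides $y=1$,
$s=0$ and $s=1$. For $f\in C_0(0,1)$, the function $f(k_1(y,s))-f(y)(1-s)$
vanishes on these sides. Hence
$$
\Psi^1(f\otimes a)=f(u)\Psi((1-s)\otimes a),\qquad f\in C_0(0,1),\ a\in A.
$$
The same construction joins $\Psi'$ to a bridge ${\Psi'}^1$ which satisfies the
corresponding formula. Now $\Psi((1-s)\otimes a)-\Psi'((1-s)\otimes a)$ lies in
$\cB$, so it is annihilated by $f(u)$ when $f(1)=0$. Thus $\Psi^1$ and ${\Psi'}^1$
agree on $SA$, and h1) and Lemma \ref{rot} complete the proof.
\end{proof}

Direct sums of bridges are bridges. So $CH:\Ext^{-1/2}(A,B)\to[[TA,SA;B]]$ is a
well-defined additive map with $CH(0)=0$, and
\begin{equation}\label{CHb}
CH[\Psi_0]=[\Psi|_{TA}]\qquad\text{for every bridge }\Psi.
\end{equation}

\subsection{The inverse construction}

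Put $g(s)=\min\{2s,1\}$, and define $g^*:IA\to IA$ by $g^*x=x\circ g$. This
$*$-homomorphism preserves $TA$ and $SA$.

\begin{lem}\label{unroll}
For every extended homomorphism $\Phi:TA\to\cM$ there is a bridge $\Psi$ such that
$\Psi\approx\Phi\circ g^*$.
\end{lem}

\begin{proof}
Let $\mathbb B$ be the algebra of bounded operators on $\ell^2$. Choose a
projection $p\in\mathbb B$ of infinite rank and corank, and a rank one projection
$e$ orthogonal to $p$. The projections $p+e$ and $p$ are unitarily equivalent, and
the unitary group of $\mathbb B$ is connected, so they are joined by a norm
continuous path of projections. Define a loop $h\in C(\mathbb T,\mathbb B)$ by
setting $h(s)=p+2se$ on $[0,\frac12]$ and following this path on $[\frac12,1]$.
Then $0\leq h\leq1$ and
\begin{equation}\label{loop}
f(h(s))=f(g(s))\,e,\qquad f\in C_0(0,1).
\end{equation}
The commuting actions of $\mathbb B$ and $M(B)$ on $\ell^2\otimes B$ give a
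$*$-homomorphism
$$
\mu:C(\mathbb T,\mathbb B)\otimes_{\max}A=\mathbb B\otimes_{\max}TA\to\cM,
\qquad\mu(z\otimes x)=z\otimes\Phi(x),
$$
where $z\in\mathbb B$ and $x\in TA$. Define a $*$-homomorphism
$\tilde\Psi:IA\to\cM$ by $\tilde\Psi(f\otimes a)=\mu(f(h)\otimes a)$. By
\eqref{loop}, $\tilde\Psi(x)=e\otimes\Phi(g^*x)\in\cB$ for $x\in SA$. So
$\tilde\Psi$ is extended and $\tilde\Psi\approx\Phi\circ g^*$. Apply Lemma
\ref{fold}~b) to $\cE=\tilde\Psi(IA)$. Then $\Psi=F\circ\tilde\Psi$ is a bridge
which agrees with $\tilde\Psi$ on $SA$.
\end{proof}

With $\Psi$ as in the lemma, set $E(\Phi)=[\Psi_0]\in\Ext^{-1/2}(A,B)$. By Lemma
\ref{glue} this does not depend on the choice of $\Psi$, and
\begin{equation}\label{E1}
E(\Phi\oplus\Phi')=E(\Phi)+E(\Phi'),\qquad
\Phi\approx\Phi'\ \Rightarrow\ E(\Phi)=E(\Phi').
\end{equation}
If $\Psi$ is any bridge, then $\Psi\circ g^*$ is a bridge with the same ends.
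Hence
\begin{equation}\label{E2}
E(\Psi|_{TA})=[\Psi_0].
\end{equation}
We do not yet claim that $E(\Phi)$ depends only on the homotopy class of $\Phi$.

\section{The isomorphism}

We can now prove the theorem. Theorem 6.1 of \cite{MT3} is the case
$B=D\otimes\mathbb K$, with $D$ separable and $\mathbb K$ the compact operators.

\begin{thm}\label{main}
Let $A$ be a separable $C^*$-algebra and $B$ a $\sigma$-unital stable
$C^*$-algebra. Then $[[TA,SA;B]]$ is a group, and
$$
CH:\Ext^{-1/2}(A,B)\to[[TA,SA;B]]
$$
is an isomorphism, with inverse $[\Phi]\mapsto E(\Phi)$.
\end{thm}

\subsection{$CH$ is injective}

\begin{lem}\label{swindle}
Let $\Phi:TA\to\cM$ be an extended homomorphism with $[\Phi]=0$. Then there is an
extended homomorphism $\Sigma:TA\to\cM$ such that $\Sigma\approx\Phi\oplus\Sigma$.
\end{lem}

\begin{proof}
Let $(H_t):TA\to M(IB)$ be a homotopy from a representative of $\Phi$ to $0$.
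Write $H^\lambda_t(x)=H_t(x)(\lambda)$, and set $H_t^\lambda=0$ for
$\lambda\geq1$. For $x\in SA$, the $B$-valued function
$(t,\lambda)\mapsto H^\lambda_t(x)$ is uniformly continuous on each set
$[n,n+1]\times[0,\infty)$. We can therefore choose a continuous function
$\epsilon:[1,\infty)\to(0,1]$ so small that
\begin{equation}\label{osc}
\lim_{t\to\infty}\ \sup_{|\lambda-\lambda'|\leq\epsilon(t)}
\|H^\lambda_t(x)-H^{\lambda'}_t(x)\|=0
\end{equation}
for all $x$ in a countable dense subset of $SA$. Since
$\limsup_t\|H_t(x)-H_t(y)\|\leq\|x-y\|$, \eqref{osc} then holds for all $x\in SA$.

For $x\in SA$, consider the operator
$$
\beta_t(x)=\diag\bigl(H^0_t(x),\,H^{\epsilon(t)}_t(x),\,H^{2\epsilon(t)}_t(x),
\dots\bigr)
$$
on $\ell^2\otimes B$. Locally in $t$ only finitely many entries are non-zero, so
it is compact and norm continuous in $t$. As $(H_t)$ is an asymptotic homomorphism
for the supremum norm in $\lambda$, we obtain a $*$-homomorphism
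$\beta:SA\to\cB$. By \eqref{osc}, deleting the first entry and moving the others
up one place gives another representative of $\beta$. Therefore
\begin{equation}\label{absorb}
\beta\approx\Phi\oplus\beta.
\end{equation}

It remains to find an extended homomorphism $\Sigma\approx\beta$ which is defined
on $TA$. The formula for $\beta_t(x)$ will not do, since it need not be norm
continuous in $t$ when $x\notin SA$. Instead, view $L^2[0,\infty)\otimes B$ as the
completion of the piecewise continuous, compactly supported $B$-valued functions.
For $x\in TA$, let $R_t(x)$ be multiplication by $\lambda\mapsto H^\lambda_t(x)$ on
this module. This is $H_t$ followed by a fixed $*$-homomorphism, so it defines a
$*$-homomorphism $R:TA\to\cM$.

Let $(\delta_k)_{k\geq0}$ be the standard basis of $\ell^2$, and define isometries
$v_t:\ell^2\otimes B\to L^2[0,\infty)\otimes B$ by
$$
v_t(\delta_k\otimes b)
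=\epsilon(t)^{-1/2}\,1_{[k\epsilon(t),(k+1)\epsilon(t))}\otimes b.
$$
Each $v_t$ is one fixed isometry followed by the unitary dilation by
$\epsilon(t)$, so $v$ is a strict path. For $x\in SA$, the operator
$v_t\beta_t(x)$ is $v_t$ followed by multiplication by the step function with
value $H_t^{k\epsilon(t)}(x)$ on $[k\epsilon(t),(k+1)\epsilon(t))$. Hence
$\|R_t(x)v_t-v_t\beta_t(x)\|$ is at most the supremum in \eqref{osc}, and
$R(x)v=v\beta(x)$.

The $*$-homomorphism $\alpha=v\beta(\cdot)v^*:SA\to\cB$ thus satisfies
$\alpha(x)=R(x)vv^*$. It follows that $R(z)\alpha(x)=\alpha(zx)$ and, by taking
adjoints, that $\alpha(x)R(z)=\alpha(xz)$, for $x\in SA$ and $z\in TA$.
Consequently
$$
\Sigma(x)=\alpha(x-c(x))+R(c(x)),\qquad x\in TA,
$$
is a $*$-homomorphism $TA\to\cM$ which agrees with $\alpha$ on $SA$. So $\Sigma$
is extended and $\Sigma\approx\beta$, and the lemma follows from \eqref{absorb}.
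\end{proof}

Suppose that $CH[\varphi]=0$. Let $\Psi$ be the bridge \eqref{CH}, and put
$\Phi=\Psi|_{TA}$. Lemma \ref{swindle} and \eqref{E1} give
$$
E(\Sigma)=E(\Phi)+E(\Sigma)
$$
in the group $\Ext^{-1/2}(A,B)$. Hence $[\varphi]=E(\Phi)=0$, by \eqref{E2}. Since
the domain of $CH$ is a group, this shows that $CH$ is injective.

\subsection{$CH$ is surjective}

Let $\Phi:TA\to\cM$ be an extended homomorphism, and let $\Psi$ be a bridge as in
Lemma \ref{unroll}. Then
$$
CH(E(\Phi))=[\Psi|_{TA}]=[\Phi\circ g^*]=[\Phi].
$$
The first equality is \eqref{CHb} and the second is Lemma \ref{rot}. The third is
h1), applied to the straight line from $g$ to the identity map of $[0,1]$. So $CH$
is an additive bijection with inverse $E$, and in particular its range is a group.
This proves Theorem \ref{main}. \qed

\subsection{Consequences}

We end by recovering homotopy invariance, which is the first stage of the proof in
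\cite{MT3}, and the second stage for the pair $(TA,SA)$.

\begin{cor}
Let $\varphi:A\to Q(IB)$ be a semi-invertible extension, and let
$\varphi^0,\varphi^1:A\to Q(B)$ be its evaluations at $0$ and $1$. Then
$[\varphi^0]=[\varphi^1]$ in $\Ext^{-1/2}(A,B)$.
\end{cor}

\begin{proof}
Form the bridge \eqref{CH} over $IB$. Its evaluations are bridges with left ends
$\varphi^0\oplus0$ and $\varphi^1\oplus0$, and their restrictions to $TA$ are
homotopic. So $CH[\varphi^0]=CH[\varphi^1]$ by \eqref{CHb}, and $CH$ is injective.
\end{proof}

Homotopy invariance in $A$ follows in the same way, since a path of
$*$-homomorphisms $A'\to A$ turns a bridge into a path of bridges.

\begin{rmk}\rm
In \cite{MT3}, $CH$ is also regarded as a map into $[\{TA,SA;B\}]$, where all
asymptotic homomorphisms and homotopies are required to be constant in $t$ modulo
$B$ and $IB$, respectively. The theorem holds for this target too, because the
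forgetful map to $[[TA,SA;B]]$ is bijective.

To see this, note that for $\cN$-valued homomorphisms the homotopies used for h1)
and h2) are of the required kind. For h3), choose a representative $(\Phi_t)$
which vanishes on $SA$ and is constant modulo $B$, and use the homotopy
$V_\lambda\Phi_{\max\{t,1/\lambda\}}(\cdot)V_\lambda^*$. The difference between its
values at $t$ and at $1$ vanishes for $\lambda\leq1/t$, and so lies in $IB$. Thus
Lemma \ref{rot} holds in $[\{TA,SA;B\}]$ as well. Lemma \ref{fold}~b), applied over
$B$ and over $IB$, replaces any extended homomorphism or homotopy by one of the
required kind with the same restriction to $SA$. This gives surjectivity and
injectivity, respectively.
\end{rmk}

\section{Conclusion}

By Lemma \ref{rot} and Lemma \ref{glue}, the classes on both sides of Theorem
\ref{main} are determined by asymptotic homomorphisms $SA\to B$. It matters that a
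continuation to $TA$ or $IA$ exists, but not which one is chosen. This does not
decide whether the restriction map $[[TA,SA;B]]\to[[SA,B]]$ is an isomorphism,
which is the question left open in \cite{MT3}. A homotopy defined only on $SA$
still yields $\beta$ and \eqref{absorb}, but the construction of $\Sigma$ in Lemma
\ref{swindle} uses the homotopy on all of $TA$.

\begin{thebibliography}{MT4}

\bibitem[A]{A} W. Arveson, \emph{Notes on extensions of $C^*$-algebras},
Duke Math. J. 44 (1977), 329--355.

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, \emph{Index theory for
skew-adjoint Fredholm operators}, Publ. Math. IH\'ES 37 (1969), 5--26.

\bibitem[B]{B} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem[CS]{CS} J. R. Carri\'on and C. Schafhauser, \emph{An asymptotic homotopy
lifting property}, arXiv:2311.06677.

\bibitem[CH]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes
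asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math.
311 (1990), 101--106.

\bibitem[G]{G} J. Gabe, \emph{A new proof of Kirchberg's $\mathcal O_2$-stable
classification}, J. Reine Angew. Math. 761 (2020), 247--289.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and
the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58
(1983), 83--196.

\bibitem[Gu]{Gu} E. Guentner, \emph{Relative $E$-theory}, $K$-Theory 17 (1999),
55--93.

\bibitem[K]{K} G. G. Kasparov, \emph{The operator $K$-functor and extensions of
$C^*$-algebras}, Math. USSR Izv. 16 (1981), 513--572.

\bibitem[Mk]{Mk} G. S. Makeev, \emph{Scalability and asymptotic adjunction},
arXiv:2510.07883.

\bibitem[M]{M} V. Manuilov, \emph{Weakening idempotency in $K$-theory},
preprint, 2013.

\bibitem[MT1]{MT1} V. Manuilov and K. Thomsen, \emph{The Connes--Higson
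construction is an isomorphism}, J. Funct. Anal. 213 (2004), 154--175.

\bibitem[MT2]{MT2} V. Manuilov and K. Thomsen, \emph{$E$-theory is a special case
of $KK$-theory}, Proc. London Math. Soc. 88 (2004), 455--478.

\bibitem[MT3]{MT3} V. Manuilov and K. Thomsen, \emph{Semi-invertible extensions
and asymptotic homomorphisms}, $K$-Theory 32 (2004), 101--138. Numbering refers to
arXiv:math/0310491.

\bibitem[MT4]{MT4} V. Manuilov and K. Thomsen, \emph{Extensions of $C^*$-algebras
and translation invariant asymptotic homomorphisms}, Math. Scand. 100 (2007),
131--160.

\bibitem[S]{S} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and
traces}, arXiv:2508.00125.

\bibitem[V]{V} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and
homotopy}, Duke Math. J. 62 (1991), 267--271.

\bibitem[Y]{Y} G. Yu, \emph{Localization algebras and the coarse Baum--Connes
conjecture}, $K$-Theory 11 (1997), 307--318.

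\end{thebibliography}

\end{document}
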